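\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bfI}{\boldsymbol{I}}
\newcommand{\bfJ}{\boldsymbol{J}}
\newcommand{\bfM}{\boldsymbol{M}}
\newcommand{\bfR}{\boldsymbol{R}}
\newcommand{\CJ}{\mathcal{J}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The complex Weber--Schafheitlin integral]{Green's formula and the Weber--Schafheitlin integral over complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of Qi's Weber--Schafheitlin formula for the Bessel kernels of $\mathrm{PGL}_2(\BC)$. Green's formula splits the integral into products of classical Laplace integrals, up to a boundary term which is estimated by absolute values. The same identity yields the regularized formula that is needed for Beyond Endoscopy at complex places.
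\end{abstract}

\maketitle

\section{Introduction}

The Laplace transform of the Bessel function $J_\nu$ is given by a formula of Hankel (see \cite[13.2]{Watson}). For $\Re p>0$, $\Re(\rho+\nu)>0$ and $\nu\neq-1,-2,\dots$,
\begin{equation}\label{eq: Laplace}
\int_0^\infty x^{\rho-1}J_\nu(x)e^{-px}\,dx
=\frac{\Gamma(\rho+\nu)}{2^\nu\,\Gamma(1+\nu)\,p^{\rho+\nu}}\,F_{\rho,\nu}(-1/p^2),
\end{equation}
where, with the principal branch on $\BC\smallsetminus[1,\infty)$,
\[
F_{\rho,\nu}(z)={}_2F_1\Big(\frac{\rho+\nu}2,\frac{1+\rho+\nu}2;1+\nu;z\Big).
\]
To see this, integrate the series of $J_\nu$ term by term for $p>1$, and continue analytically in $p$.

On the imaginary $p$-axis, \eqref{eq: Laplace} becomes a discontinuous integral of Weber and Schafheitlin. Venkatesh \cite{Venkatesh} used a special case of it at the real places in his work on Beyond Endoscopy for $\mathrm{Sym}^2$. The missing analogue over $\BC$ was found by Qi \cite{Qi-BE}, who proved it by comparing the differential equations and the asymptotics of its two sides. Our aim is to deduce the complex formula directly from \eqref{eq: Laplace}.

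\subsection{Main theorems}

Write $e(x)=e^{2\pi ix}$. For $\mu\in\BC$ and $d\in\BZ$, put
\begin{equation}\label{eq: kernel}
\CJ(z,w)=\frac{J_{-\mu-d}(z)J_{-\mu+d}(w)-J_{\mu+d}(z)J_{\mu-d}(w)}{\sin(\pi\mu)},
\end{equation}
taking the limit if $\mu\in\BZ$. The Bessel kernel over $\BC$ (see \cite{B-Mo,Qi-BE}) is
\[
\bfJ_{\mu,d}(z)=\CJ(4\pi z,4\pi\bar z).
\]
We always take $\arg\bar z=-\arg z$. Then $\bfJ_{\mu,d}$ is single-valued and even on $\BC\smallsetminus\{0\}$.

\subsubsection*{The general formula}
For $u=ye^{i\theta}$, consider
\[
\bfI(u)=\int_0^{2\pi}\!\!\int_0^\infty \bfJ_{\mu,d}(xe^{i\phi})\,e(-2xy\cos(\phi+\theta))\,x^{2\rho-1}\,dx\,d\phi,
\]
and set
\[
C^\rho_{\mu,d}=-\frac{\sin(\pi(\rho+\mu))}{(2\pi)^{2\rho}\sin(\pi\mu)}\,
\frac{\Gamma(\rho+\mu+d)\Gamma(\rho+\mu-d)}{\Gamma(1+\mu+d)\Gamma(1+\mu-d)}.
\]

\begin{thm}\label{thm: general}
Let $|\Re\mu|<\Re\rho<1$. Then $\bfI(u)$ converges and is continuous for $u\neq\pm2$. If $\Re\rho<\frac12$, it converges absolutely and is continuous on all of $\BC$. For $u\notin[-2,2]$ we have
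\begin{equation}\label{eq: general}
\bfI(u)=\sum_{\pm}C^\rho_{\pm\mu,\pm d}\,
\frac{F_{\rho,\pm(\mu+d)}(4/u^2)\,F_{\rho,\pm(\mu-d)}(4/\bar u^2)}{y^{2\rho\pm2\mu}\,e^{\pm2id\theta}},
\end{equation}
where the right side is read as a limit in $\mu$ at its removable singularities. Consequently the right side extends continuously to the cut $[-2,2]$ (without its end points if $\Re\rho\geqslant\frac12$), and \eqref{eq: general} holds there as well.
\end{thm}

This contains \cite[Theorem 1.1]{Qi-BE}, where $F_{\rho,\nu}$ and $F_{\rho,-\nu}$ are called $F^{(1)}_{\rho,\nu}$ and $F^{(2)}_{\rho,\nu}$. The range $\frac12\leqslant\Re\rho<1$ is treated there for $|u|>2$, and here for all $u\neq\pm2$.

\subsubsection*{The regularized formula}
Let $P_\nu(z)=(z/2)^\nu/\Gamma(1+\nu)$ be the first term of the series of $J_\nu(z)$. Define $\bfR_{\mu,d}$ in the same way as $\bfJ_{\mu,d}$, with $P_\nu$ in place of $J_\nu$, and put $\bfM_{\mu,d}=\bfJ_{\mu,d}-\bfR_{\mu,d}$. The next result is \cite[Theorem 1.4]{Qi-BE}.

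\begin{thm}\label{thm: regularized}
Let $|\Re\mu|<\frac12$ and $\chi(z)=|z|^{2\mu}(z/|z|)^{2d}$. For $u=ye^{i\theta}\neq0$ and $k=\frac12\big(u+\sqrt{u^2-4}\big)$, we have
\begin{equation}\label{eq: regularized}
\begin{split}
\int_0^{2\pi}\!\!\int_0^\infty \bfM_{\mu,d}(xe^{i\phi})\,&e(-2xy\cos(\phi+\theta))\,\frac{dx\,d\phi}{x}\\
&=\frac{\chi(k)+\chi(k)^{-1}-\chi(u)-\chi(u)^{-1}}{d^2-\mu^2},
\end{split}
\end{equation}
where the right side is read as a limit if $\mu=d=0$.
\end{thm}

In \cite[\S 6]{Qi-BE}, Theorem \ref{thm: regularized} is used to prove Venkatesh's Proposition 7 at complex places. That deduction does not depend on how the theorem is proved, and we do not repeat it.

\subsection{Earlier work and the present method}

The two products in \eqref{eq: kernel} grow exponentially, so they cannot be integrated separately over $\BC$. Qi gets around this by a method that he introduced in \cite{Qi-II}. He finds the asymptotic of $\bfI(u)$ as $u\to\infty$ by a partition of unity and partial integration. He then shows, in the sense of distributions, that $\bfI$ satisfies two hypergeometric equations, and concludes by a uniqueness lemma. Later he evaluated the more general Hankel--Mellin transform of $\bfJ_{\mu,d}$ in \cite{Qi-Hankel}. Another approach to integrals of this shape is Neretin's theory \cite{Neretin}, which uses the $L^2$ Mellin transform on $\BC^\times$ and sums the residues of a Barnes integral over $\BZ\times\mathbb R$.

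We separate the two products on a bounded region, where their growth does no harm. Each has the form $f(z)g(\bar z)$, so Green's formula turns its integral into a boundary integral involving a primitive of $f$. Replacing the primitive by its value at $+\infty$ gives one term of \eqref{eq: general}. The two errors so committed recombine into an integral of $\CJ$, in which the exponential growth cancels. No differential equation, asymptotic in $u$, or Mellin inversion is needed.

The device of taking a primitive and applying Green's formula is classical: it is how Riemann's bilinear relations are proved. Factorizations of integrals over $\BC$ into products of line integrals with sine coefficients are well known from Dotsenko--Fateev \cite{DF} and Kawai--Lewellen--Tye \cite{KLT}. They belong to the theory of twisted period relations; see \cite{CM,MMT,BD}. The expression \eqref{eq: Hankel form} of the kernel by Hankel functions is also used in \cite{Qi-BE}. Our contribution is to combine these ingredients through the boundary estimate in Lemma \ref{lem: boundary}. The only results that we quote are textbook formulae for $J_\nu$, $H_\nu^{(1,2)}$ and ${}_2F_1$.

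\section{Preliminaries}

\subsection{Classical Bessel functions}

The function $z^{-\nu}J_\nu(z)$ is even and entire. The Hankel functions satisfy (see \cite[3.61, 7.2]{Watson} and \cite[\S 7.13]{Olver})
\begin{gather}
2J_\nu=H^{(1)}_\nu+H^{(2)}_\nu,\qquad
2J_{-\nu}=e^{\pi i\nu}H^{(1)}_\nu+e^{-\pi i\nu}H^{(2)}_\nu,\label{eq: connection}\\
H^{(1,2)}_\nu(z)=\Big(\frac2{\pi z}\Big)^{1/2}e^{\pm i(z-\pi\nu/2-\pi/4)}\big(1+O(1/|z|)\big).\label{eq: asymptotic}
\end{gather}
Here the upper sign belongs to $H^{(1)}_\nu$, and \eqref{eq: asymptotic} holds for $|z|\geqslant1$ and $-\frac\pi2\leqslant\pm\arg z\leqslant\pi$, locally uniformly in $\nu$. It follows that, for $|z|\geqslant1$ and $|\arg z|\leqslant\pi$,
\begin{equation}\label{eq: bounds}
J_\nu(z)\ll|z|^{-1/2}e^{|\Im z|},\qquad H^{(1,2)}_\nu(z)\ll|z|^{-1/2}e^{\mp\Im z}.
\end{equation}
Indeed, the first bound is clear for $\Re z\geqslant0$ and extends by parity. The second is clear for $0\leqslant\pm\arg z\leqslant\pi$, and in the other half plane it follows from $H^{(1)}_\nu+H^{(2)}_\nu=2J_\nu$.

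Suppose that $\nu,\rho+\nu\notin\BZ$. We introduce the integrand of \eqref{eq: Laplace} and its termwise primitive:
\begin{align*}
f_\nu(z;p)&=z^{\rho-1}J_\nu(z)e^{-pz}=\sum_{n=0}^\infty c_n(p)z^{\rho+\nu+n-1},\\
\Phi_\nu(z;p)&=\sum_{n=0}^\infty c_n(p)\frac{z^{\rho+\nu+n}}{\rho+\nu+n}.
\end{align*}
Since $z^{-\nu}J_\nu(z)$ is even, $c_n(-p)=(-1)^nc_n(p)$. Hence, for $R>0$,
\begin{equation}\label{eq: parity}
\Phi_\nu(e^{\pm\pi i}R;-p)=e^{\pm\pi i(\rho+\nu)}\,\Phi_\nu(R;p).
\end{equation}
Let $L_\nu(p)$ denote the right side of \eqref{eq: Laplace}.

\begin{lem}\label{lem: limit}
If $\Re p>0$, then $\Phi_\nu(z;p)\to L_\nu(p)$ as $\Re z\to+\infty$ with $\Im z$ bounded.
\end{lem}

\begin{proof}
By \eqref{eq: bounds}, $f_\nu(z;p)$ decays exponentially in this limit. So $\Phi_\nu(z;p)$ tends to $\Phi_\nu(1;p)+\int_1^\infty f_\nu(x;p)\,dx$. This expression and $L_\nu(p)$ are holomorphic in $\rho$ on the connected set $\rho+\nu\notin\BZ$. By \eqref{eq: Laplace} they agree when $\Re(\rho+\nu)>0$, hence always.
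\end{proof}

\subsection{The Bessel kernel}

Insert \eqref{eq: connection} into \eqref{eq: kernel}. The mixed products cancel because $e^{2\pi id}=1$, and we get
\begin{equation}\label{eq: Hankel form}
\CJ(z,w)=\frac i2\Big(e^{\pi i\mu}H^{(1)}_{\mu+d}(z)H^{(1)}_{\mu-d}(w)-e^{-\pi i\mu}H^{(2)}_{\mu+d}(z)H^{(2)}_{\mu-d}(w)\Big).
\end{equation}
In particular $\CJ$ is entire in $\mu$. By \eqref{eq: bounds},
\begin{equation}\label{eq: key bound}
\CJ(z,w)\ll|zw|^{-1/2}e^{|\Im(z+w)|}\qquad(|z|,|w|\geqslant1,\ \ |\arg z|,|\arg w|\leqslant\pi).
\end{equation}
Moreover, for any $\varepsilon>0$ and locally uniformly in $\mu$,
\begin{align}
\bfJ_{\mu,d}(xe^{i\phi})&=\frac{\cos(8\pi x\cos\phi)}{2\pi^2x}+O(x^{-2})&&(x\geqslant1),\label{eq: infinity}\\
\bfJ_{\mu,d}(z),\ \ |z|^{-2}\bfM_{\mu,d}(z)&\ll|z|^{-2|\Re\mu|-\varepsilon}&&(|z|\leqslant1).\label{eq: zero}
\end{align}
The first follows from \eqref{eq: asymptotic} and \eqref{eq: Hankel form} for $|\phi|\leqslant\frac\pi2$, and by evenness for all $\phi$. The second follows from the series of $J_\nu$, together with the maximum principle in $\mu$ near the integers.

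\subsection{Convergence}

\begin{lem}\label{lem: convergence}
In the ranges stated in Theorems {\rm\ref{thm: general}} and {\rm\ref{thm: regularized}}, the iterated integrals converge and are continuous in $(\mu,u)$. Each is the limit of the corresponding integral over the disc $x\leqslant X$ as $X\to\infty$.
\end{lem}

\begin{proof}
At $x=0$ the convergence is absolute and locally uniform, by \eqref{eq: zero}. It remains to bound the tails $x\geqslant X$ locally uniformly.

Let $\Re s<1$, and choose $\kappa$ with $\max(0,\Re s)<\kappa<1$. For real $\ell\neq0$, the integral of $x^{s-1}e(-\ell x)$ over any subinterval of $[X,2X]$ is
\[
\ll X^{\Re s-1}\min(X,1/|\ell|)\leqslant X^{\Re s-\kappa}|\ell|^{-\kappa},
\]
by the trivial bound and one partial integration. Sum over dyadic intervals and take $\ell=2\Re(ve^{i\phi})$, with $v\neq0$. Since $|\cos\phi|^{-\kappa}$ is integrable,
\begin{equation}\label{eq: tail}
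\int_0^{2\pi}\bigg|\int_X^\infty x^{s-1}e\big(-2x\Re(ve^{i\phi})\big)\,dx\bigg|\,d\phi\ll X^{\Re s-\kappa}|v|^{-\kappa}.
\end{equation}

By \eqref{eq: infinity}, the tail of $\bfI(u)$ consists of two such integrals, with $s=2\rho-1$ and $v=u\pm2$, and an error $O(X^{2\Re\rho-2})$. If $\Re\rho<\frac12$, the tail is $O(X^{2\Re\rho-1})$ absolutely, for all $u$. The latter bound, with $\rho=0$, also covers the part $\bfJ_{\mu,d}$ of \eqref{eq: regularized}. For the part $\bfR_{\mu,d}$, use \eqref{eq: tail} with $s=\pm2\mu$ and $v=u$. Near $\mu=0$, where $\bfR_{\mu,d}$ is holomorphic in $\mu$, first apply the maximum principle to the dyadic integrals.
\end{proof}

\begin{rem}
In \cite{Qi-BE}, conditionally convergent integrals are defined by partial integration. This amounts to taking the limit with a smooth radial cut-off. Such a cut-off is an average of sharp ones, so the value is the same as ours.
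\end{rem}

\section{Proof of Theorem \ref{thm: general}}

In \S\S\ref{sec: Green} and \ref{sec: boundary} we assume only that
\[
\Re p>0,\qquad 0\leqslant\Re\rho<1,\qquad \mu,\ \rho+\mu,\ \rho-\mu\notin\BZ.
\]
Implied constants may depend on $p,\rho,\mu,d$. Put
\[
K_{\mu,d}(\zeta,w)=f_{\mu+d}(\zeta;p)\,f_{\mu-d}(w;-\bar p),
\]
so that
\begin{equation}\label{eq: recombine}
\frac{K_{-\mu,-d}(\zeta,w)-K_{\mu,d}(\zeta,w)}{\sin(\pi\mu)}
=\CJ(\zeta,w)\,\zeta^{\rho-1}w^{\rho-1}e^{-p\zeta+\bar pw}.
\end{equation}

\subsection{Green's formula}\label{sec: Green}

Let $dA$ be the area measure, and let $S_R$ be the path $z=Re^{i\phi}$, $-\pi\leqslant\phi\leqslant\pi$. For $z\in S_R$ with $R\geqslant1$, let $\gamma_z$ be the following path. It starts at $z$, moves one unit vertically (upward if $\phi\geqslant0$, downward if $\phi<0$), and then runs horizontally to the right, to infinity. It stays in the region $|\zeta|\geqslant1$, $|\arg\zeta|\leqslant\pi$.

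\begin{lem}\label{lem: Green}
For $0<r<1\leqslant R$ we have
\begin{equation}\label{eq: Green}
\begin{split}
\iint_{r\leqslant|z|\leqslant R}K_{\mu,d}(z,\bar z)\,dA
={}&\sin(\pi(\rho+\mu-d))\,L_{\mu+d}(p)\,\Phi_{\mu-d}(R;\bar p)\\
&-D_{\mu,d}(r)-E_{\mu,d}(R),
\end{split}
\end{equation}
where
\begin{align*}
D_{\mu,d}(r)&=\frac i2\int_{S_r}\Phi_{\mu+d}(z;p)\,f_{\mu-d}(\bar z;-\bar p)\,d\bar z,\\
E_{\mu,d}(R)&=\frac i2\int_{S_R}\int_{\gamma_z}K_{\mu,d}(\zeta,\bar z)\,d\zeta\,d\bar z.
\end{align*}
\end{lem}

\begin{proof}
Write $\Phi(z)=\Phi_{\mu+d}(z;p)$ and $g(w)=f_{\mu-d}(w;-\bar p)$. The product $\Phi(z)g(\bar z)$ is $z^{\rho+\mu+d}\,\bar z^{\rho+\mu-d-1}$ times a smooth function on $\BC$. It is therefore single-valued on $\BC\smallsetminus\{0\}$. The exterior derivative of $\Phi(z)g(\bar z)\,d\bar z$ is
\[
K_{\mu,d}(z,\bar z)\,dz\wedge d\bar z=-2iK_{\mu,d}(z,\bar z)\,dA.
\]
By Green's formula, the left side of \eqref{eq: Green} equals
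\[
\frac i2\int_{S_R}\Phi(z)g(\bar z)\,d\bar z-D_{\mu,d}(r).
\]
On $S_R$, Lemma \ref{lem: limit} gives
\[
\Phi(z)=L_{\mu+d}(p)-\int_{\gamma_z}f_{\mu+d}(\zeta;p)\,d\zeta.
\]
The second term contributes $-E_{\mu,d}(R)$. The first contributes $L_{\mu+d}(p)$ times
\begin{align*}
\frac i2\int_{S_R}g(\bar z)\,d\bar z
&=\frac i2\Big(\Phi_{\mu-d}(e^{-\pi i}R;-\bar p)-\Phi_{\mu-d}(e^{\pi i}R;-\bar p)\Big)\\
&=\sin(\pi(\rho+\mu-d))\,\Phi_{\mu-d}(R;\bar p),
\end{align*}
where we used \eqref{eq: parity}.
\end{proof}

\subsection{The boundary term}\label{sec: boundary}

\begin{lem}\label{lem: boundary}
For $R\geqslant1$ we have $E_{-\mu,-d}(R)-E_{\mu,d}(R)\ll R^{2\Re\rho-2}$.
\end{lem}

\begin{proof}
Let $z\in S_R$, and let $\zeta$ be the point of $\gamma_z$ at arc length $t$ from $z$. Then
\begin{equation}\label{eq: path}
|\Im(\zeta+\bar z)|\leqslant1,\qquad
\big|e^{-p\zeta+\bar p\bar z}\big|\ll e^{-t\Re p},\qquad
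\frac1{1+t}\leqslant\frac{|\zeta|}R\leqslant1+t.
\end{equation}
The first two hold because $\Im(\zeta+\bar z)=\Im(\zeta-z)$ and $|e^{-p\zeta+\bar p\bar z}|=|e^{-p(\zeta-z)}|$. The third holds because $|\zeta-z|\leqslant t$ and $|\zeta|,R\geqslant1$. Now \eqref{eq: recombine} and \eqref{eq: key bound} give
\[
K_{-\mu,-d}(\zeta,\bar z)-K_{\mu,d}(\zeta,\bar z)\ll R^{2\Re\rho-3}(1+t)^{3/2}e^{-t\Re p}.
\]
Integrate over $t\geqslant0$ and over $S_R$, which has length $2\pi R$.
\end{proof}

\subsection{Conclusion}\label{sec: conclusion}

Let $|\Re\mu|<\Re\rho<1$. Suppose first that $\Im u<0$ and $\mu\neq0,\pm(1-\rho)$. With $p=iu/2$, the assumptions above are satisfied. By Lemma \ref{lem: convergence} and the substitution $z=4\pi xe^{i\phi}$,
\[
\bfI(u)=(4\pi)^{-2\rho}\lim_{R\to\infty}\iint_{|z|\leqslant R}\CJ(z,\bar z)\,|z|^{2\rho-2}e^{-pz+\bar p\bar z}\,dA.
\]
Expand the integrand by \eqref{eq: recombine}, and apply Lemma \ref{lem: Green} to both terms. As $r\to0$, we have $D_{\pm\mu,\pm d}(r)\ll r^{2\Re(\rho\pm\mu)}\to0$. As $R\to\infty$, Lemmas \ref{lem: limit} and \ref{lem: boundary} leave
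\begin{equation}\label{eq: factorization}
\bfI(u)=-\sum_\pm\frac{\sin(\pi(\rho\pm\mu\mp d))}{(4\pi)^{2\rho}\sin(\pm\pi\mu)}\,
L_{\pm(\mu+d)}(p)\,L_{\pm(\mu-d)}(\bar p).
\end{equation}
This is \eqref{eq: general}. Indeed, $-1/p^2=4/u^2$ and $-1/\bar p^2=4/\bar u^2$, while for the upper sign
\begin{gather*}
\sin(\pi(\rho+\mu-d))=(-1)^d\sin(\pi(\rho+\mu)),\\
2^{-2\mu}p^{-\rho-\mu-d}\,\bar p^{\,-\rho-\mu+d}=(-1)^d\,2^{2\rho}y^{-2\rho-2\mu}e^{-2id\theta}.
\end{gather*}
The lower sign is obtained by changing $(\mu,d)$ into $(-\mu,-d)$.

Both sides of \eqref{eq: general} are even in $u$, so the identity holds for $\Im u\neq0$. The remaining values of $u$ and $\mu$ follow from the continuity of $\bfI$ in Lemma \ref{lem: convergence}. \qed

\section{Proof of Theorem \ref{thm: regularized}}

The two choices of the square root give reciprocal values of $k$. Hence the right side of \eqref{eq: regularized} is well defined, even and continuous in $u\neq0$. By Lemma \ref{lem: convergence} and evenness, we may assume that $\Im u<0$ and $\mu\neq0$. Take $p=iu/2$ and $\rho=0$.

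Lemmas \ref{lem: limit} and \ref{lem: Green} hold, with the same proofs, if $J_\nu$ is replaced by $P_\nu$ and $F_{\rho,\nu}$ by $1$; formula \eqref{eq: Laplace} is then Euler's gamma integral. Mark the resulting quantities by a star, and subtract the starred version of \eqref{eq: Green} from the original one. Since $J_\nu(z)=P_\nu(z)(1+O(|z|^2))$ near $0$, and by \eqref{eq: path}, we have
\[
D_{\pm\mu,\pm d}(r)-D^*_{\pm\mu,\pm d}(r)\ll r^{2-2|\Re\mu|},\qquad
E^*_{\pm\mu,\pm d}(R)\ll R^{2|\Re\mu|-1}.
\]
These tend to zero as $r\to0$ and $R\to\infty$, and Lemma \ref{lem: boundary} disposes of the unstarred terms $E$. Note that $C^0_{\mu,d}=1/(d^2-\mu^2)$. The computation in \S\ref{sec: conclusion} thus shows that the integral in \eqref{eq: regularized} equals
\[
\frac1{d^2-\mu^2}\sum_\pm\chi(u)^{\mp1}\Big(F_{0,\pm(\mu+d)}(4/u^2)\,F_{0,\pm(\mu-d)}(4/\bar u^2)-1\Big).
\]
Finally, $F_{0,\nu}(z)=\big(\frac12+\frac12\sqrt{1-z}\big)^{-\nu}$ (see \cite[\S 2.1]{MOS}). So the product of the two hypergeometric functions is $\chi(q)^{\mp1}$, with $q=\frac12+\frac12\sqrt{1-4/u^2}$. Since $uq$ is one of the two values of $k$, we obtain \eqref{eq: regularized}. \qed

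\end{document}
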